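\documentclass[12pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\chio}{\chi_o}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}

\def\epsilon{\varepsilon}

\title{On Greedy Oriented Colourings of Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $\chio(g)$ denote the largest oriented chromatic number of an oriented graph with Euler genus at most $g$.
Clow proved that $\Omega(\frac{g}{\log(g)}) \leq \chio(g) \leq O(g\log(g))$, using the discharging method for the upper bound.
We give a short proof of this theorem, explicit constants included, in which the upper bound comes from one vertex ordering and one random target graph.
The same proof closes the gap between the two bounds, showing that $\chio(g) = \Theta(\frac{g}{\log(g)})$.
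\end{abstract}

\maketitle

\section{Introduction}

An \emph{oriented graph} is obtained from a finite simple graph by giving each edge a direction.
An \emph{oriented homomorphism} from an oriented graph $G$ to an oriented graph $H$ is a map $\phi: V(G) \rightarrow V(H)$ such that $(\phi(u),\phi(v))$ is an edge of $H$ whenever $(u,v)$ is an edge of $G$.
We think of $\phi(v)$ as the colour of $v$.
The \emph{oriented chromatic number} $\chio(G)$ is the smallest order of an oriented graph $H$ for which such a map exists.
We write $\chio(g)$ for the maximum of $\chio(G)$ over oriented graphs $G$ of Euler genus at most $g$.

The study of oriented colouring began with Courcelle \cite{courcelle} and with Raspaud and Sopena \cite{raspaud}, who proved that $\chio(0) \leq 80$.
For general surfaces the early upper bounds, due to Kostochka, Sopena, and Zhu \cite{ksz} and to Aravind and Subramanian \cite{aravind}, were superpolynomial in $g$.
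Bradshaw, Clow, and Xu \cite{bcx} gave the first polynomial bound, $\chio(g) = O(g^{6400})$.
Clow \cite{clow} then determined $\chio(g)$ up to a factor of order $\log^2(g)$.
Here and below $\log$ is the natural logarithm.

\begin{theorem}[Theorem~1.1 \cite{clow}]\label{Thm: Clow}
    For every integer $g \geq 11$,
    $$
    \frac{\log(2)(g-1)}{\log(g-1)+\log(\log(2)) - \log(2)} \leq \chio(g) \leq  2^{40} g \log(g).
    $$
\end{theorem}

These bounds are reported as the best known in the recent paper \cite{clowmad}.
The upper bound is proven in \cite{clow} by studying a smallest counterexample.
Two reducible configurations and a discharging argument bound its maximum degree, the maximum degree bounds its $2$-dipath chromatic number, and a $2$-dipath colouring is then lifted to a homomorphism into a modified random multipartite graph.
The lower bound uses the sparse oriented cliques of Kostochka, {\L}uczak, Simonyi, and Sopena \cite{klss} and an estimate for the Lambert $W$ function.

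Our purpose is to give a simpler proof, which quotes only textbook facts about Euler genus.
With no additional work it yields the following stronger statement.

\begin{theorem}\label{Thm: Main}
    For every integer $g \geq 11$,
    $$
    \frac{\log(2)(g-1)}{\log(g-1)+\log(\log(2)) - \log(2)} \leq \chio(g) \leq  2^{24} g.
    $$
    Moreover, $\chio(g) \leq (6+o(1))\frac{g}{\log_2(g)}$ as $g \rightarrow \infty$. Hence, $\chio(g) = \Theta(\frac{g}{\log(g)})$.
\end{theorem}

The simplification comes from never bounding the maximum degree.
When a vertex is coloured greedily, it need only avoid the colours of its earlier neighbours and of the earlier vertices with which it shares a \emph{later} neighbour.
We order the vertices so that, outside a short initial segment, there are few vertices of either kind.
Each vertex of the initial segment receives its own colour, and the rest are coloured in a single pass.

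The ingredients have the following sources.
Greedy colouring into a random tournament, keeping the coloured neighbours of each uncoloured vertex distinct, is due to Kostochka, Sopena, and Zhu \cite{ksz}; see \cite{aravind,clowstacho} for degenerate graphs.
Setting aside $O(g)$ vertices by Euler's formula is taken from \cite{bcx,clow}.
Orderings in which each vertex shares later neighbours with few earlier vertices were introduced by Chen and Schelp \cite{chenschelp} under the name arrangeability.
R\"odl and Thomas \cite{rodlthomas} and Kierstead and Trotter \cite{kiersteadtrotter} derived such orderings from the sparsity of topological minors, and Lemma~\ref{Lemma: Order} is an argument of this type, stopped early so that its bounds do not depend on $g$.
A similar averaging step is applied to oriented colouring in \cite{clowmad}.

Section~2 collects notation and standard facts.
Section~3 contains the lower bound.
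In Section~4 we order and colour the graph, and in Section~5 we build the target and deduce both upper bounds.
The last section poses a conjecture.

\section{Preliminaries}

For a vertex $v$ of an oriented graph, $N^+(v)$ and $N^-(v)$ are its sets of out-neighbours and in-neighbours.
Neighbours, degrees, and Euler genus otherwise refer to the underlying simple graph.
A \emph{$2$-dipath} is a directed path with two edges.
As an oriented graph has no loops and no pair of opposite edges, an oriented homomorphism gives distinct colours to the ends of any edge and to the ends of any $2$-dipath.

The sphere with $h$ handles and $c$ crosscaps has \emph{Euler genus} $2h+c$, and the Euler genus of a graph is the least Euler genus of a surface in which it embeds.
We use three standard facts about a simple graph $G=(V,E)$ of Euler genus $g$, see \cite{mohar}.
The first is immediate and the others follow from Euler's formula.
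\begin{enumerate}
    \item[(E1)] If $G$ contains a subdivision of a graph $M$, then $M$ has Euler genus at most $g$.
    \item[(E2)] $|E| \leq 3|V|+3g$.
    \item[(E3)] If $G$ is connected, then $g \leq |E|-|V|+1$.
\end{enumerate}

Our target graphs are a variant of the comprehensive tournaments of \cite{clowstacho}.
Call an oriented graph $H$ \emph{$d$-rich} if for all pairwise disjoint sets $X,Y,Z \subseteq V(H)$ with
$$
|X \cup Y| \leq d \qquad \text{and} \qquad |X \cup Y \cup Z| \leq d^4,
$$
there is a vertex $w \notin X \cup Y \cup Z$ such that $X \subseteq N^+(w)$ and $Y \subseteq N^-(w)$.
We call $w$ a \emph{witness} for $(X,Y,Z)$.

\section{Oriented Bipartite Graphs with Small Euler Genus}

In this section we prove the lower bound.
We use the familiar fact that $k$ vertices suffice to join $2^k$ others pairwise by $2$-dipaths; compare the sparse oriented cliques in \cite{furedi,klss}.

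\begin{lemma}\label{Lemma: Bipartite}
    For every integer $m \geq 2$ there is an oriented graph $G$ with Euler genus at most $m \lfloor \log_2(m) \rfloor$ and $\chio(G) \geq m+3$.
\end{lemma}

\begin{proof}
    Let $k = \lfloor \log_2(m) \rfloor + 1$ and take a complete bipartite graph with parts $U$ and $W$, where $|U| = k$ and $|W| = m+1$.
    By (E3) its Euler genus is at most $m(k-1)$.
    As $2^k \geq m+1$, we may orient it so that the vertices of $W$ have pairwise distinct out-neighbourhoods.

    Any two vertices of $W$ are now the ends of a $2$-dipath, so $W$ receives $m+1$ colours, none of which can appear on $U$.
    As $|W| \geq 3$, some vertex of $W$ has an out-neighbourhood other than $\emptyset$ and $U$.
    This vertex is the middle of a $2$-dipath, so $U$ receives at least two colours.
\end{proof}

\begin{theorem}\label{Thm: Lower}
    For every integer $g \geq 11$,
    $$
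    \chio(g) \geq \frac{\log(2)(g-1)}{\log(g-1)+\log(\log(2)) - \log(2)}.
    $$
\end{theorem}

\begin{proof}
    Let $x = (g-1)\log(2)/2$, so that $x > e$ and the right hand side is $L = 2x/\log(x)$.
    For $x > e$ this expression increases with $x$, and it equals $e^2$ when $x = e^2$.

    If $x \leq e^2$, then $L \leq e^2 < 8$, and Lemma~\ref{Lemma: Bipartite} with $m=5$ gives $\chio(g) \geq \chio(10) \geq 8$.
    If $x > e^2$, then $e^2 < L < x$.
    So $m = \lfloor L \rfloor$ satisfies
    $$
    m \log_2(m) \leq L \log_2(x) = g-1,
    $$
    and Lemma~\ref{Lemma: Bipartite} gives $\chio(g) \geq m+3 > L$.
\end{proof}

\section{Constructing Oriented Homomorphisms Greedily}

Throughout this section $g \geq 1$ and $d \geq 7$ are integers, and
$$
s = \Big\lfloor \frac{6g}{d-6} \Big\rfloor.
$$
By (E2), a graph of Euler genus at most $g$ on $i > s$ vertices has average degree at most $6 + 6g/i \leq d$.
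Our goal is the following theorem.

\begin{theorem}\label{Thm: Greedy}
    Every oriented graph $G$ with Euler genus at most $g$ has a set $S$ of at most $s$ vertices such that $G$ has an oriented homomorphism to every $d$-rich oriented graph containing $G[S]$ as a subgraph.
\end{theorem}

Given an ordering $v_1,\dots,v_n$ of the vertices of $G$, let
\begin{align*}
    A_i & = \{v_j : j<i \text{ and $v_j$ is adjacent to $v_i$}\},\\
    B_i & = \{v_j : j<i \text{ and $v_j$, $v_i$ have a common neighbour $v_k$ with $k>i$}\}.
\end{align*}

\begin{lemma}\label{Lemma: Order}
    Every graph $G$ with Euler genus at most $g$ has a vertex ordering such that $|A_i| \leq d$ and $|A_i \cup B_i| \leq d^4$ for all $i > s$.
\end{lemma}

\begin{proof}
    We choose the vertices from last to first, and order them arbitrarily once at most $s$ remain.
    Suppose that $i>s$ and that $v_{i+1},\dots,v_n$ have been chosen and satisfy the bounds.
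    Let $R$ be the set of the $i$ remaining vertices.
    Let $M$ be the simple graph on $R$ in which two vertices are adjacent if they have a common neighbour in $G$ outside $R$.
    Whichever vertex of $R$ is chosen as $v_i$, and however the others are ordered, $A_i$ will be its neighbourhood in $G[R]$ and $B_i$ will be its neighbourhood in $M$.

    We first show that $M$ is sparse.
    Each vertex $v_k \notin R$ has at most $d$ neighbours in $R$, since they all lie in $A_k$. List them in any order.
    For $1 \leq a < b \leq d$, let $M_{ab}$ be the simple graph on $R$ obtained by joining the $a^{\text{th}}$ and $b^{\text{th}}$ entries of every list of length at least $b$.
    Each vertex outside $R$ gives rise to at most one edge of $M_{ab}$, so $G$ contains a subdivision of $M_{ab}$.
    By (E1) and $i>s$, the average degree of $M_{ab}$ is at most $d$.
    As $M$ is the union of the graphs $M_{ab}$, the degrees in $M$ sum to at most $\binom{d}{2} d i$.

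    The average degree of $G[R]$ is also at most $d$, so at most $\frac{di}{d+1}$ of its vertices have degree $d+1$ or more.
    Hence, at least $\frac{i}{d+1}$ vertices have degree at most $d$ in $G[R]$.
    One of these has degree at most
    $$
    (d+1)\binom{d}{2} d = \frac{d^4-d^2}{2} \leq d^4 - d
    $$
    in $M$, and we choose it as $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Greedy}]
    Order the vertices as in Lemma~\ref{Lemma: Order}, let $S = \{v_i : i \leq s\}$, and let $H$ be a $d$-rich oriented graph containing $G[S]$.
    Set $\phi(v) = v$ for all $v \in S$.
    For $i = s+1,\dots,n$ in turn we will choose $\phi(v_i)$ so that
    \begin{enumerate}
        \item $\phi$ is an oriented homomorphism from $G[\{v_1,\dots,v_i\}]$ to $H$, and
        \item $\phi(v_i) \notin \phi(B_i)$.
    \end{enumerate}

    When we reach $v_i$, the map $\phi$ is injective on $A_i$.
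    To see this, let $v_p,v_q \in A_i$ with $p<q$.
    If $q \leq s$, then $\phi$ fixes both vertices.
    If $q>s$, then $v_p \in B_q$ because of the common neighbour $v_i$, so $\phi(v_p) \neq \phi(v_q)$ by (2).
    Therefore, the sets
    $$
    X = \phi(A_i \cap N^+(v_i)), \qquad Y = \phi(A_i \cap N^-(v_i)), \qquad Z = \phi(B_i) \setminus \phi(A_i)
    $$
    are pairwise disjoint.
    By Lemma~\ref{Lemma: Order}, $|X \cup Y| \leq d$ and $|X \cup Y \cup Z| \leq d^4$.
    So $H$ has a witness for $(X,Y,Z)$, and taking it as $\phi(v_i)$ gives (1) and (2).
\end{proof}

\section{Counting Colours for Graphs on Surfaces}

It remains to place $G[S]$ inside a small $d$-rich graph.
As in \cite{bcx,ksz}, a random orientation and a union bound suffice.

\begin{lemma}\label{Lemma: Target}
    Let $d \geq 2$, $s \geq 0$, and $t \geq 1$ be integers such that
    \begin{equation}\label{Eq: Condition}
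        t \geq s + 2^d d^4 \log(4t). \tag{$*$}
    \end{equation}
    Then every oriented graph $F$ on at most $s$ vertices is a subgraph of a $d$-rich oriented graph on $t$ vertices.
\end{lemma}

\begin{proof}
    Let $m = d^4$ and note that $t \geq s+m$.
    Add new vertices to $F$ until there are $t$ vertices in total.
    Join each new vertex to every other vertex, orienting these edges independently and uniformly at random.

    Since we may enlarge $Z$, it is enough to find witnesses for the disjoint triples $(X,Y,Z)$ with $|X \cup Y| \leq d$ and $|X \cup Y \cup Z| = m$.
    There are at most $(3t)^m$ of these.
    For a fixed triple, at least $t-s-m$ new vertices lie outside $X \cup Y \cup Z$.
    Each is a witness with probability at least $2^{-d}$, and these events are independent as they depend on disjoint sets of edges.
    Using $1-2^{-d} \geq \frac{3}{4}$ and \eqref{Eq: Condition}, the probability that some triple has no witness is at most
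    $$
    (3t)^m (1-2^{-d})^{t-s-m} \leq (4t)^m (1-2^{-d})^{t-s} < (4t)^m \exp\Big(-\frac{t-s}{2^d}\Big) \leq 1.
    $$
    Hence, some outcome is $d$-rich.
\end{proof}

\begin{theorem}\label{Thm: Upper}
    For every integer $g \geq 1$, $\chio(g) \leq 2^{24}g$.
    Moreover, $\chio(g) \leq (6+o(1))\frac{g}{\log_2(g)}$ as $g \rightarrow \infty$.
\end{theorem}

\begin{proof}
    By Theorem~\ref{Thm: Greedy} and Lemma~\ref{Lemma: Target} with $F = G[S]$, we have $\chio(g) \leq t$ whenever \eqref{Eq: Condition} holds for some $d \geq 7$ and $s = \lfloor \frac{6g}{d-6} \rfloor$.

    For the first bound take $d=7$ and $t = 2^{24}g$.
    Then $s = 6g$, $2^d d^4 < 2^{19}$, and $\log(4t) = 26\log(2) + \log(g) \leq 26g$.
    So the right hand side of \eqref{Eq: Condition} is at most $6g + 26 \cdot 2^{19} g \leq t$.

    For the second bound fix $\epsilon > 0$, write $\ell = \log_2(g)$, and take $d = \lfloor \ell - 7\log_2(\ell) \rfloor$ and $t = \lceil (6+\epsilon)g/\ell \rceil$.
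    Then $s = (6+o(1))g/\ell$, while
    $$
    2^d d^4 \log(4t) \leq \frac{g}{\ell^7} \cdot \ell^4 \cdot O(\ell) = o(g/\ell).
    $$
    So $d \geq 7$ and \eqref{Eq: Condition} holds for all sufficiently large $g$.
\end{proof}

Theorem~\ref{Thm: Lower} and Theorem~\ref{Thm: Upper} together prove Theorem~\ref{Thm: Main}.
As $2^{24}g \leq 2^{40}g\log(g)$ for $g \geq 11$, they also prove Theorem~\ref{Thm: Clow}.

\section{Future Work}

With the order of $\chio(g)$ known, the next question is the leading constant.
Ringel \cite{ringel} proved that for $a,b \geq 2$ the graph $K_{a,b}$ embeds in the sphere with $\lceil (a-2)(b-2)/4 \rceil$ handles.
Using this in place of (E3) in Lemma~\ref{Lemma: Bipartite} lowers the bound on the Euler genus to $\frac{1}{2}m\log_2(m)+2$, and so
$$
(2-o(1))\frac{g}{\log_2(g)} \leq \chio(g) \leq (6+o(1))\frac{g}{\log_2(g)}.
$$
The constant $6$ arises from giving each vertex of $S$ its own colour, which appears wasteful.
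We expect complete bipartite graphs to be asymptotically extremal.

\begin{conjecture}
    As $g \rightarrow \infty$,
    $$
    \chio(g) = (2+o(1))\frac{g}{\log_2(g)}.
    $$
\end{conjecture}

\end{document}
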